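# Co-word problems of bounded automata groups: one iterated table suffices, a context-free grammar does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Elder proved that finitely generated bounded automata groups have ET0L co-word problem. We replace ET0L by a strictly smaller class of languages, and bounded automata groups by a strictly larger class of groups, which includes infinite simple amenable groups. We also prove that a finitely generated torsion group with context-free co-word problem is finite. In particular, the Grigorchuk group is not co-context-free, so ET0L cannot be replaced by context-free in the Bishop–Elder theorem.

## 1. Introduction

Let a finite set $S$ generate a group $G$ as a monoid, and write $\bar w$ for the element represented by $w\in S^*$. The *co-word problem* is $\mathrm{coW}(G,S)=\{w:\bar w\ne1\}$.

### Previous results

Holt and Röver [HR] proved that finitely generated bounded automata groups are co-indexed. Ciobanu, Elder and Ferov [CEF] proved that the Grigorchuk group is co-ET0L. Bishop and Elder [BE] extended this to all finitely generated bounded automata groups.

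Al Kohli, Holt and Rees [AHR] made the Bishop–Elder machine deterministic after its initial guess, and proved closure properties for the resulting class of groups. Bishop, D'Angeli, Matucci, Nagnibeda, Perego and Rodaro [B+] gave unambiguous limiting ET0L grammars for membership and non-membership in the stabiliser of an eventually periodic ray. They also showed that this membership problem need not be context-free.

Whether the co-word problem of the Grigorchuk group is context-free is recorded as open in [CEF, §6]. Röver [Rö] proved that finitely generated torsion subgroups of Thompson's group $V$ are finite. So a negative answer would follow from Lehnert's conjecture that every co-context-free group embeds in $V$. See [BDPR] and [J] for recent work on that conjecture.

### New results

A *table* on a finite alphabet $\mathcal V$ assigns to each $A\in\mathcal V$ a regular, possibly empty, language $\sigma(A)\subseteq\mathcal V^+$. It extends to words by concatenation and to languages by union. A *terminal table* $\theta$ is defined in the same way, with $\theta(A)\subseteq S^+$. We call a language *one-loop* or *two-loop* if it has the form

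$$\bigcup_{n\ge0}\theta\sigma^n(R)\qquad\text{or}\qquad\bigcup_{m,n\ge0}\theta\sigma^n\tau\sigma^m(R),$$

respectively. Here $R\subseteq\mathcal V^+$ is regular, $\sigma$ and $\tau$ are tables, and the rightmost table is applied first.

Regular subsets of $S^+$ are one-loop, and one-loop languages are two-loop. Both classes are closed under finite unions, by using disjoint alphabets. Two-loop languages are ET0L, since regular control and regular right-hand sides do not enlarge ET0L ([As]; see also [BE, Appendix A]). Proposition 4 shows that this last inclusion is strict.

In Section 2 we define *finitely ramified* actions.

**Theorem A.** *If a finitely generated group $G$ has a faithful finitely ramified action, then $\mathrm{coW}(G,S)$ is two-loop for every $S$. In particular, $G$ is co-ET0L. If the action is by tree automorphisms, then $\mathrm{coW}(G,S)$ is one-loop.*

**Theorem B.** *The following groups have faithful finitely ramified actions, by tree automorphisms in cases 1 and 3.*

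1. *Finitely generated bounded automata groups. More generally, groups generated by finitely many finite-state tree automorphisms whose sections lie in a fixed finite group at all but boundedly many vertices of each level.*
2. *Finitely generated subgroups of the topological full group of an infinite primitive substitution subshift.*
3. *Finitely generated contracting self-replicating groups whose level Schreier graphs have uniformly bounded tree-width.*

In case 2, the commutator subgroup of the full group is infinite, finitely generated and simple [Ma], and it is amenable [JM]. So there are infinite simple amenable co-ET0L groups. They are not residually finite, so they are not automata groups.

**Theorem C.** *A finitely generated torsion group with context-free co-word problem is finite.*

**Corollary D.** *The co-word problems of the Grigorchuk group and the Gupta–Sidki groups are one-loop, but are neither context-free nor E0L. In particular, the co-context-free groups form a proper subclass of the co-ET0L groups.*

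A one-loop language in which $R$ and all right-hand sides are finite is E0L. So "regular" cannot be replaced by "finite" in the one-loop conclusion of Theorem A.

The proof of Theorem C, in Section 6, is independent of Sections 2–5.

## 2. Finitely ramified actions

Let $X$ be a finite alphabet, and let $G$ be a group of permutations of a set $\Omega\subseteq X^\omega$, acting on the right. We identify permutations with their graphs and compose relations from left to right.

For a relation $r\subseteq X^\omega\times X^\omega$ and words $u,v\in X^n$, the *section* of $r$ at $(u,v)$ is

$$r|_{u,v}=\{(\xi,\eta):(u\xi,v\eta)\in r\}.$$

A relation is determined by its sections at any one level $n$, and

$$(rr')|_{u,u'}=\bigcup_{v\in X^n}r|_{u,v}\;r'|_{v,u'}.\tag{1}$$

For a tree automorphism $g$ we take $\Omega=X^\omega$. Then $g|_{u,v}$ is the usual section $g|_u$ if $v=ug$, and is empty otherwise.

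A relation is *finite-state* if it has finitely many sections. These sections are then the states of an automaton over $X\times X$. Hence $\{(u,v):r|_{u,v}\in E\}$ is regular for every set $E$ of relations. Products and inverses of finite-state permutations are finite-state.

A *path of level $n$* is any sequence $\gamma=(u_0,s_1,u_1,\dots,s_\ell,u_\ell)$ with $\ell\ge1$, vertices $u_i\in X^n$, and $s_i\in S$. Its *label* is $s_1\cdots s_\ell$. Its *section*, which may be empty, is

$$\operatorname{sec}(\gamma)=s_1|_{u_0,u_1}\cdots s_\ell|_{u_{\ell-1},u_\ell}.$$

A *lift* of $\gamma$ is a path with the same label whose vertices have the $u_i$ as prefixes. By (1), for words $x,y$ of equal length,

$$\operatorname{sec}(\gamma)|_{x,y}=\bigcup\{\operatorname{sec}(\gamma'):\gamma'\text{ is a lift of }\gamma\text{ from }u_0x\text{ to }u_\ell y\}.\tag{2}$$

A language is *slender* if the number of its words of each length is uniformly bounded.

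**Definition.** The action is *finitely ramified* if:

- the elements of $S$ are finite-state; and
- there is a slender regular language $Y\subseteq X^*$ such that the paths with no vertex in $Y$, over all levels together, have only finitely many sections.

For other extensions of bounded activity, see [DRW] and [Ba].

**Lemma 1.** *If the definition holds for $S$, then it holds for every finite $T\subseteq G$.*

*Proof.* Write each element of $T$ as a nonempty word over $S$. Let $E$ be the finite set of elements represented by nonempty prefixes of these words. The language

$$Y'=Y\cup\{u: g|_{u,v}\neq\emptyset\text{ for some }g\in E,\ v\in Y\}$$

is regular. For fixed $g$ and $v$, the nonempty relations $g|_{u,v}$ have pairwise disjoint ranges, because $g$ is injective. They are therefore distinct, so their number is bounded. Hence $Y'$ is slender.

By (1), the section of a $T$-path is the union of the sections of its subdivisions into $S$-paths. If the $T$-path avoids $Y'$, then every subdivision with nonempty section avoids $Y$. So only finitely many unions occur. ∎

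**Lemma 2.** *Suppose the action is finitely ramified. After replacing $X$ by a power $X^m$, there are a finite set $P$ and letters $a_p,b_p$ $(p\in P)$, with the $a_p$ distinct, having the following property.*

*Call the words $a_pb_p^{\,n-1}$ $(n\ge1)$* marked. *Call a path of positive level* elementary *if its interior vertices $u_1,\dots,u_{\ell-1}$ are unmarked. Then the elementary paths have only finitely many sections.*

*Proof.* A slender regular language is a finite union of sets $uv^*z$ [PS]. Enlarging $Y$, we may assume that each $v$ is nonempty. Let $P$ be the set of rays $uv^\omega$, and let $e$ bound the lengths of the words $z$.

Suppose no vertex of a level-$n$ path is a prefix of a ray in $P$. Then all its lifts to level $n+e$ avoid $Y$. By (2), there are finitely many possibilities for the level-$e$ sections of its section, and hence for its section itself.

The generators are finite-state, so finiteness persists if we leave the first and last vertices unrestricted. Finally, choose $m$ so that over $X^m$ every ray $p\in P$ has the form $a_pb_p^\omega$, with the $a_p$ distinct. ∎

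## 3. Proof of Theorem A

We cut paths at marked vertices and describe the pieces one level at a time. The idea is related to the inflation of tile graphs for bounded automata [Bo] and to the grammars of [B+].

By Lemma 1 we may use any $S$. Apply Lemma 2, and let $F$ be a finite set of relations that is closed under unions and contains the sections of all elementary paths.

### The tables

Introduce symbols $\triangleleft$ and $\triangleright$ for the start and end of the whole path. Put

$$\mathcal V=\{[\alpha,r,\beta]:\ \alpha\in P\cup\{\triangleleft\},\ r\in F,\ \beta\in P\cup\{\triangleright\}\}.$$

A *chain from $\alpha_0$ to $\alpha_k$* is a word

$$[\alpha_0,r_1,\alpha_1][\alpha_1,r_2,\alpha_2]\cdots[\alpha_{k-1},r_k,\alpha_k],\qquad k\ge1.\tag{3}$$

Necessarily $\alpha_1,\dots,\alpha_{k-1}\in P$. For $u,v\in X^n$ with $n\ge1$, and for $x,y\in X$, define a word $\langle\alpha\rangle_{u,v}$ and a letter $\lambda_{x,y}(\alpha)$ as follows.

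| $\alpha$ | $\triangleleft$ | $\triangleright$ | $p\in P$ |
|---|---|---|---|
| $\langle\alpha\rangle_{u,v}$ | $u$ | $v$ | $a_pb_p^{\,n-1}$ |
| $\lambda_{x,y}(\alpha)$ | $x$ | $y$ | $b_p$ |

Thus $\langle\alpha\rangle_{ux,vy}=\langle\alpha\rangle_{u,v}\,\lambda_{x,y}(\alpha)$.

For $A=[\alpha,r,\beta]$ and $x,y\in X$, define two languages.

- $\theta_{x,y}(A)$ is the set of labels of elementary level-one paths from $\langle\alpha\rangle_{x,y}$ to $\langle\beta\rangle_{x,y}$ with section $r$.
- $\sigma_{x,y}(A)$ is the set of chains (3) from $\alpha$ to $\beta$ for which there are letters $x_0,\dots,x_k$, with $x_0=\lambda_{x,y}(\alpha)$ and $x_k=\lambda_{x,y}(\beta)$, such that the relations
$$q_i=r_1|_{x_0,x_1}\cdots r_i|_{x_{i-1},x_i}\qquad(1\le i\le k)$$
all belong to $F$, and $r\subseteq q_k$.

Both languages are regular. For the first, an automaton remembers the current vertex and the section so far. For the second, it remembers $(\alpha_i,x_i,q_i)$.

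Define $\Theta_{u,v}$ recursively by $\Theta_{x,y}=\theta_{x,y}$ and $\Theta_{ux,vy}=\Theta_{u,v}\,\sigma_{x,y}$.

**Lemma 3.** *Let $A=[\alpha,r,\beta]$ and $u,v\in X^n$. Put $u'=\langle\alpha\rangle_{u,v}$ and $v'=\langle\beta\rangle_{u,v}$.*

*(a) The label of every elementary path from $u'$ to $v'$ with section $r$ belongs to $\Theta_{u,v}(A)$.*

*(b) If $w\in\Theta_{u,v}(A)$, then $r\subseteq\bar w|_{u',v'}$.*

*Proof.* The case $n=1$ follows from the definition and (1). Assume both statements for $(u,v)$, and consider $(ux,vy)$.

(a) Let $\gamma$ be the given elementary path of level $n+1$. Delete the last letter of each vertex, and cut the resulting path at its marked interior vertices. This gives elementary paths $\gamma_1,\dots,\gamma_k$. Their sections $r_i$ and the cutting vertices define a chain (3) from $\alpha$ to $\beta$. Let $x_0,\dots,x_k$ be the letters deleted at the ends of the pieces.

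By (2), $q_i$ is the union of the sections of those lifts of $\gamma_1\cdots\gamma_i$ that use the letters $x_0,\dots,x_i$ at these positions. An interior vertex of such a lift is either an interior vertex of $\gamma$ or an extension of an unmarked vertex. So all these lifts are elementary, and $q_i\in F$.

For $i=k$ one of the lifts is $\gamma$, so $r\subseteq q_k$. Thus the chain lies in $\sigma_{x,y}(A)$. Now apply the induction hypothesis to each $\gamma_i$.

(b) There are a chain (3) in $\sigma_{x,y}(A)$ and a factorisation $w=w_1\cdots w_k$ with $w_i\in\Theta_{u,v}([\alpha_{i-1},r_i,\alpha_i])$. By induction,

$$r_i|_{x_{i-1},x_i}\subseteq\bar w_i|_{\langle\alpha_{i-1}\rangle_{u,v}x_{i-1},\ \langle\alpha_i\rangle_{u,v}x_i}.$$

Multiply these inclusions, and use (1) and $r\subseteq q_k$. ∎

Put $\sigma(A)=\bigcup_{x,y}\sigma_{x,y}(A)$ and $\theta(A)=\bigcup_{x,y}\theta_{x,y}(A)$. In a chain $z$ from $\triangleleft$ to $\triangleright$, the parameter $x$ affects only the first letter and $y$ affects only the last. Hence

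$$\sigma(z)=\bigcup_{x,y}\sigma_{x,y}(z),\qquad\theta(z)=\bigcup_{x,y}\theta_{x,y}(z).\tag{4}$$

Moreover, $\sigma(z)$ again consists of chains from $\triangleleft$ to $\triangleright$.

### The general case

Let $R$ consist of the chains (3) from $\triangleleft$ to $\triangleright$ for which there are $\eta_0,\dots,\eta_k\in X^\omega$ with

$$(\eta_{i-1},\eta_i)\in r_i\quad(1\le i\le k),\qquad \eta_i=b_{\alpha_i}^\omega\quad(0<i<k).$$

This is a condition on each letter of the chain separately, so $R$ is regular. We claim that

$$\mathrm{coW}(G,S)=\bigcup_{|u|=|v|,\ u\neq v}\Theta_{u,v}(R).$$

If $w\in\Theta_{u,v}(R)$, then Lemma 3(b) and (1) give $\bar w|_{u,v}\supseteq r_1\cdots r_k\ne\emptyset$. Since $u\neq v$, we have $\bar w\ne1$.

Conversely, suppose that $w=s_1\cdots s_\ell$ moves $\xi_0\in\Omega$, and put $\xi_i=\xi_{i-1}s_i$. Choose $n$ so large that:

- the length-$n$ prefixes $u$ of $\xi_0$ and $v$ of $\xi_\ell$ differ; and
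- every $\xi_i$ beginning with $a_pb_p^{\,n-1}$ equals $a_pb_p^\omega$.

The length-$n$ prefixes of the $\xi_i$ form a path. Cutting it at its marked interior vertices gives a chain, and the tails of the $\xi_i$ show that this chain lies in $R$. By Lemma 3(a), $w\in\Theta_{u,v}(R)$. This proves the claim.

Single out a position at which $u$ and $v$ differ. By (4),

$$\mathrm{coW}(G,S)=\bigcup_{x\neq y}\Big(\bigcup_m\theta_{x,y}\sigma^m(R)\ \cup\ \bigcup_{m,n}\theta\sigma^n\sigma_{x,y}\sigma^m(R)\Big),$$

which is two-loop.

### Tree automorphisms

Let $R'$ consist of the chains from $\triangleleft$ to $\triangleright$ in which every $r_i$ is a tree automorphism and $r_1\cdots r_k$ acts nontrivially on $X$. This language is regular. Let $W\subseteq S^+$ be the regular language of words acting nontrivially on $X$.

If $w\in\Theta_{u,v}(R')$, then by Lemma 3(b) the relation $\bar w|_{u,v}$ contains a pair of distinct rays. So $\bar w\neq1$.

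Conversely, suppose that $\bar w\ne1$ and $w\notin W$. Let $ux$, with $x\in X$, be a shortest word moved by $\bar w$. Then $u$ is nonempty and fixed, and $\bar w|_u$ moves $x$. Follow $u$ along $w$, and cut this path at its marked interior vertices. The resulting chain lies in $R'$, so $w\in\Theta_{u,u}(R')$ by Lemma 3(a).

By (4), $\mathrm{coW}(G,S)=W\cup\bigcup_n\theta\sigma^n(R')$, which is one-loop. ∎

## 4. Two-loop languages form a proper subclass of ET0L

ET0L contains NP-complete languages [vL]. It also contains the copy language $\{ww:w\in\{a,b\}^+\}$.

**Proposition 4.** *Every two-loop language is decidable in polynomial time. The copy language is not two-loop.*

*Proof.* Let $L=\bigcup\theta\sigma^n\tau\sigma^m(R)$. Let $B$ be the Boolean matrix of the relation $A'\in\sigma(A)$ on letters, and choose $c>c'\geq0$ with $B^c=B^{c'}$.

Tables never decrease length. If $c$ consecutive applications of $\sigma$ preserve length, they can be replaced by $c'$ applications. So every word of length $\ell$ in $L$ has a derivation with $m,n\le c\ell$.

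The union of the sets $\theta\sigma^n\tau\sigma^m(R)$ over $m,n\le c\ell$ has a context-free grammar of size $O(\ell^2)$. To build it, take nonterminals for the languages $\theta\sigma^n(A)$ and $\theta\sigma^n\tau\sigma^m(A)$, and encode each regular right-hand side by boundedly many rules. Conversion to Chomsky normal form and parsing both take polynomial time. This proves the first assertion.

The second is a standard exchange argument (compare [Fi]). Suppose $L$ is the copy language, and take $\ell=2h$. Each word of length $2h$ in $L$ has a parse-tree node whose yield has length in $(h/2,h]$. Record the nonterminal at that node, together with the position and length of its yield. The number of possible records is polynomial in $h$.

If two words have the same record, exchanging these yields gives words of $L$. But a factor of length at most $h$ in a square of length $2h$ is determined by the remaining letters. So the two yields are equal. Each record therefore accounts for at most $2^{h/2}$ of the $2^h$ words, which is impossible for large $h$. ∎

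## 5. Proof of Theorem B

### Case 1: bounded activity

Let $\Phi$ be the finite group, which is trivial for bounded automata. The language $Y=\{u:s|_u\notin\Phi\text{ for some }s\in S\}$ is regular and slender. A path avoiding $Y$ has its section in $\Phi\cup\{\emptyset\}$. ∎

### Case 2: substitution subshifts

By [DHS], the subshift is conjugate to the Vershik map $f$ of a stationary properly ordered Bratteli diagram. We recall this model.

There is a finite directed graph with vertex set $Q$, together with a root that has only outgoing edges. The alphabet $X$ is the edge set, and $\Omega$ is the set of infinite paths from the root. The length-$n$ paths from the root to each $q\in Q$ are linearly ordered, by comparing the last edges at which they differ. If $u$ is not maximal and has successor $u^+$, then $f$ sends $u\xi$ to $u^+\xi$. It sends the unique maximal infinite path to the unique minimal one. By stationarity and uniqueness, these two paths are constant after their first edge.

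Let $\Omega_q$ be the set of infinite paths from $q$. The finite set $I=\{\emptyset\}\cup\{\mathrm{id}_{\Omega_q}:q\in Q\}$ is closed under products.

At positive levels, $f|_{u,v}\in I$ unless $u$ is maximal and $v$ is minimal. In that case $f|_{u,v}$ depends only on the endpoints of $u$ and $v$, by stationarity. So $f$ is finite-state.

Each generator $s$ agrees, on every cylinder of some fixed depth $d\geq 1$, with a power $f^k$, where $|k|\le K$ for a fixed $K$. Hence $s$ is finite-state. If $|u|\ge d$ and $u$ is not among the first $K$ or last $K$ paths to its endpoint, then every $s|_{u,v}$ lies in $I$. Therefore

$$Y=\{u:s|_{u,v}\notin I\text{ for some }s\in S\text{ and some }v\}$$

is regular and slender. Paths avoiding $Y$ have their sections in $I$. ∎

### Case 3: bounded tree-width

Here $G$ is a group of tree automorphisms closed under sections.

- *Contracting* means that there is a finite set $\mathcal N\subseteq G$ such that each $g\in G$ has $g|_u\in\mathcal N$ for all sufficiently long $u$.
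- *Self-replicating* means that for all $x,y\in X$ and $h\in G$, some $g\in G$ satisfies $xg=y$ and $g|_x=h$.

Let $\Gamma_n$ be the Schreier graph on $X^n$. Bounded tree-width does not depend on the generating set: replace each bag by a neighbourhood of fixed radius.

We may therefore take $S$ symmetric, closed under sections, and containing $\mathcal N\cup\{1\}$. Let $t$ bound the tree-widths, and let $\|\cdot\|$ denote word length. Replacing $X$ by a power, we may assume that $(ss')|_x\in S$ for all $s,s'\in S$ and $x\in X$. Then $\|g|_x\|\le(\|g\|+1)/2$.

Paths with nonempty section are just walks in the graphs $\Gamma_n$. Let $\rho_j$ be the map that keeps the last $j$ letters of a word. It sends walks to walks of the same length and with the same section.

**Step 1.** *There is a constant $D$ with the following property. If $z,z'\in X^j$ are equal or adjacent, then any $uz,u'z'\in X^n$ are joined by a walk inside $\rho_j^{-1}(B(z,D))$.*

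This is a combinatorial form of the local connectivity of limit spaces [Ne]. For $x,y\in X$ and $s\in S$, choose a nonempty word $w(x,y,s)$ that takes $x$ to $y$ with section $s$. Let $\ell$ bound the lengths of these words, and put $D=\ell+2$.

We show by induction on $|u|=|u'|$ that for each $s\in S$ there is a nonempty word $W$ with $uW=u'$ and $W|_u=s$, such that

$$\|(W'h)|_u\|\le D\quad\text{for every prefix }W'\text{ of }W\text{ and every }h\text{ with }\|h\|\le\ell+1.$$

For empty $u$, take $W=s$. If $W=s_1\cdots s_k$ works for $(u,u')$, then for $(xu,yu')$ take

$$\widehat W=w(x,y,s_1)\,w(y,y,s_2)\cdots w(y,y,s_k).$$

A prefix $\widehat W'$ of this word consists of whole blocks followed by a word $g$ of length at most $\ell$. So $(\widehat W'h)|_x=W'\cdot(gh)|_{x'}$ for some prefix $W'$ of $W$ and some letter $x'$. Since $\|(gh)|_{x'}\|\le\ell+1$, the induction goes through.

Taking $h=1$ and $s$ with $zs=z'$ proves Step 1.

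**Step 2: reduction to separating two fibres.** Put $r=(t+1)(2D+1)$. Choose $m$ so that every element of length at most $(2r+1)|\mathcal N|$ has all its level-$m$ sections in $\mathcal N$.

Let $a\in X^m$. The sections of closed walks at $a$ inside $B(a,r)$ form a group $J$. It is generated by the sections of such walks of length at most $2r+1$. The ball of radius $|\mathcal N|$ in $J$, for these generators, lies in $\mathcal N$. A ball of radius $k$ in a group has more than $k$ elements unless it is the whole group. Hence $J\subseteq\mathcal N$.

It follows that every walk from $a$ inside $B(a,r)$ has its section in $\mathcal N\mathcal N$.

So it suffices to find, for each pair $a,b\in X^m$ at distance $r$, a slender regular language meeting every walk from $\rho_m^{-1}(a)$ to $\rho_m^{-1}(b)$. We then take $Y$ to be the union of these languages and all words of length less than $m$. Fix such a pair $a,b$.

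**Step 3.** *For each $n\ge m$, some set $C_n$ of at most $k=(t+1)2^{|X|^m}$ vertices meets every walk between these two fibres in $\Gamma_n$.*

We use the standard bramble argument. If the statement fails, Menger's theorem gives more than $k$ disjoint such walks. Some $t+2$ of them, say $Q_0,\dots,Q_{t+1}$, have the same image vertex set in $\Gamma_m$. This set contains vertices $z_j$ at distance $j(2D+1)$ from $a$, for $0\le j\le t+1$.

By Step 1, the fibres over the $z_j$ lie in pairwise disjoint connected sets $K_j$. The sets $Q_i\cup K_j$ are connected and intersect pairwise. By the Helly property for subtrees, every tree decomposition has a bag meeting them all. But a bag with at most $t+1$ vertices misses some $Q_i$ and some $K_j$. This is a contradiction.

**Step 4: making the separators regular.** Put $k'=k|S|^D$. For $j\geq m$, call a colouring of $X^j$ in black, white and grey *good* if:

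- at most $k'$ vertices are grey;
- no edge joins a black vertex to a white one; and
- no vertex over $a$ is white, and no vertex over $b$ is black.

The grey vertices of a good colouring meet every walk between the two fibres. A colouring of $X^{j+1}$ *refines* one of $X^j$ if $xz$ has the colour of $z$ whenever $z$ is not grey.

Fix $n$. For $m\le j\le n$, colour $z\in X^j$ grey if it is within distance $D$ of $\rho_j(C_n)$. Otherwise, by Step 1, its fibre lies in a single component of $\Gamma_n-C_n$. Colour $z$ black if that component meets $\rho_m^{-1}(a)$, and white if it does not.

By Steps 1 and 3, this gives good colourings $c_m,\dots,c_n$. Each refines the previous one, because the maps $\rho_j$ do not increase distances.

Number the grey vertices of each colouring. The *status* of a vertex is its number if it is grey, and its colour otherwise.

- The *type* of a colouring records, for each numbered vertex $z$, the suffix $\rho_m(z)$ and the status of $zs$ for every $s\in S$.
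- The *rule* from $c_j$ to $c_{j+1}$ records the status of $xz$ for every letter $x$ and numbered vertex $z$.

We have $(xz)s=(xs)(z\,s|_x)$. So the type and the rule determine the statuses at both ends of every edge that has an end over a grey vertex. All other edges inherit their colours. Consequently, applying this rule to any good colouring of the same type as $c_j$, at any level, gives a good colouring of the same type as $c_{j+1}$.

There are finitely many types, so for large $n$ two of the $c_j$ have the same type. Repeating the rules between them periodically gives good colourings of all levels $j\ge m$.

The grey vertices of these colourings form a slender language. It is regular, because an automaton reading from right to left can track the current rule and the current status. By Step 2, this completes the proof. ∎

## 6. Torsion groups

### Proof of Theorem C

Suppose $G$ is an infinite finitely generated torsion group and $L=\mathrm{coW}(G,S)$ is context-free. This property does not depend on $S$ [HRRT], so we take $S$ symmetric.

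We will divide the nonterminals of a grammar for $L$ into two kinds. Those of the first kind cannot be used for words representing elements of a certain finite-index subgroup. Those of the second kind generate too few words.

**Random walks.** For $H\le G$, let $p_t^H$ be the supremum of the $t$-step transition probabilities of simple random walk on the Schreier graph $H\backslash G$. We use two standard estimates [Wo, §14]. On an infinite connected regular graph, this supremum is $O(t^{-1/2})$. On a connected quasi-transitive graph whose balls of radius $n$ have at least $cn^d$ vertices, it is $O(t^{-d/2})$ (Varopoulos). They give:

**(R1)** If $H$ has infinite index, then $p_t^H=O(t^{-1/2})$.

**(R2)** If $H$ has infinite index and is normal in a finite-index subgroup $K$, then $p_t^H=O(t^{-d})$ for every $d$.

For (R2), note that $K/H$ is an infinite finitely generated torsion group, so it is not virtually nilpotent. By Gromov's theorem [Gr, DW], its growth eventually exceeds every polynomial. It acts freely on the graph $H\backslash G$ with finitely many orbits, so the second estimate applies for all $d$.

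For $E\subseteq S^*$, put $\delta_n(E)=|E\cap S^n|/|S|^n$. Call $E$ *negligible* if $\delta_n(E)=O(n^{-d})$ for every $d$. Finite unions of negligible sets are negligible.

**Pumping groups.** Fix a grammar for $L$ in Chomsky normal form, with start symbol $A_0$, in which every nonterminal derives a terminal word. For each nonterminal $A$, put

$$M_A=\{(\bar x,\bar y^{-1}):x,y\in S^*,\ A\Rightarrow^*xAy\}.$$

This is a submonoid of the torsion group $G\times G$, so it is a subgroup. Let $K_A$ be its first projection, and put

$$H_A=\{h:(h,1)\in M_A\},\qquad H'_A=\{h:(1,h)\in M_A\}.$$

Then $H_A$ is normal in $K_A$.

Call $A$ *absorbing* if $H_A$ or $H'_A$ has finite index in $G$. Choose a finite-index normal subgroup $N$ of $G$ contained in all those $H_A$ and $H'_A$ that have finite index. Let $L_A^\circ$ be the set of words having a derivation tree with root $A$ and no absorbing nonterminal.

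**Claim 1.** *If $\bar w\in N\setminus\{1\}$, then $w\in L_{A_0}^\circ$.*

We have $w\in L$. Suppose a derivation of $w$ uses an absorbing $A$, say $A_0\Rightarrow^*pAq\Rightarrow^*pzq=w$.

If $N\le H_A$, then pumping at $A$ shows that every element of $\bar pN\bar z\bar q$ is represented by a word of $L$. This set is $N\bar w=N$, which contains $1$. That is a contradiction. If $N\le H'_A$, use $\bar p\bar zN\bar q$ instead. This proves Claim 1.

**Claim 2.** *Every $L_A^\circ$ is negligible.*

Say that $B$ is *reachable* from $A$ if $A\Rightarrow^*xBy$ for some $x,y$. Say that $B$ is *below* $A$ if, in addition, $A$ is not reachable from $B$. By induction, assume that $L_B^\circ$ is negligible for every $B$ below $A$. We may assume that $A$ is not absorbing, since otherwise $L_A^\circ$ is empty.

Let $\mathcal C$ be the set of nonterminals mutually reachable with $A$. For each $B\in\mathcal C$, fix terminal words $x_B,y_B$ with $B\Rightarrow^*x_BAy_B$. Reachability and all auxiliary derivations refer to the full grammar.

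Consider words of length $n$, and put $T=\lceil n^{1/4}\rceil$. Discard those that have a factor of length greater than $T$ in some $L_B^\circ$ with $B$ below $A$. Their proportion is at most

$$n\sum_{B\text{ below }A}\ \sum_{m>T}\delta_m(L_B^\circ),$$

so they form a negligible set.

Let $w\in L_A^\circ$ be a remaining word, with a derivation tree witnessing its membership. Call a node *high* if its label is in $\mathcal C$. The root is high, and so is the parent of every high node. Nodes that are not high have yields of length at most $T$.

Choose a high node with no high child, and let $B$ be its label. It gives a factorisation

$$w=xzy,\qquad A\Rightarrow^*xBy,\qquad |z|\le2T.$$

For large $n$, either $|x|\ge n/3$ or $|y|\ge n/3$. Taking formal inverses of all words and rules preserves $\delta_n$ and exchanges the two coordinates of $M_A$. So it suffices to bound the proportion of words with $|x|\ge n/3$.

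*Case 1: $K_A$ has finite index.*

We have $(\overline{xx_B},\ \overline{y_By}^{\,-1})\in M_A$. The elements of $M_A$ with a given second coordinate have their first coordinates in a single right coset of $H_A$. Thus $B$ and $y$ determine the coset $H_A\bar x$.

Fix $B$, $|x|$ and $|y|$. In a uniformly random word of length $n$, the prefix $x$ and suffix $y$ are independent. So the probability that $\bar x$ lies in the required coset is at most $p^{H_A}_{|x|}$. The total proportion is therefore at most

$$|\mathcal C|\,(n+1)^2\sup_{t\ge n/3}p_t^{H_A}.$$

Since $A$ is not absorbing, (R2) applies, and this is $O(n^{-d})$ for every $d$.

*Case 2: $K_A$ has infinite index.*

Read $w$ as a walk in $K_A\backslash G$ starting at $K_A$. We will find a finite set $Z$ of vertices, independent of $w$ and $n$, that this walk visits with gaps of at most $2T$ from time $0$ until at least time $|x|$.

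Suppose $p$ is the prefix of $w$ preceding the yield of a high node labelled $C$. Then $\overline{px_C}\in K_A$. Put the finitely many cosets $K_A\bar x_C^{-1}$ into $Z$. The walk is then in $Z$ at the start of every high yield.

If no node has two high children, then the high nodes form a single branch ending at our chosen node. The starts of their yields cut $x$ into pieces of length at most $T$, as required.

Otherwise, the grammar has a rule whose three nonterminals all lie in $\mathcal C$. For each $C\in\mathcal C$ we can then fix a derivation

$$C\Rightarrow^*u_C\,C\,v_C\,A\,v'_C,\qquad u_C,v_C,v'_C\in S^*.$$

Let $e$ be the order of $\bar u_C$. Iterate this derivation $e$ times, and expand all but the first $A$ into terminal words. We obtain $C\Rightarrow^*u_C^e\,C\,v_C\,A\,v''_C$.

Now suppose a high node labelled $C$ has yield $z'$, with $w=pz'q$. Then

$$A\Rightarrow^*p\,u_C^e\,z'\,v_C\,A\,v''_Cq,$$

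so $\overline{pz'v_C}\in K_A$. Put the cosets $K_A\bar v_C^{-1}$ into $Z$ as well. The walk is now in $Z$ at both ends of every high yield.

These ends cut $w$ into pieces of length at most $2T$. To see this, take a letter of $w$ and its lowest high ancestor. If that node has no high child, its yield has length at most $2T$. If it has a high child, the letter lies in the yield of the other child. That yield has length at most $T$, and both its ends are ends of high yields.

It remains to bound the probability that a random walk visits $Z$ this often. Divide the first $\lfloor n/3\rfloor$ steps into blocks of length $T^3+2T$. By (R1), conditionally on the past, the probability of visiting $Z$ during the last $2T$ steps of a block is $O(T\cdot T^{-3/2})$. For large $n$ this is at most $1/2$. So the probability that it happens in every complete block is at most

$$2^{-\lfloor n/(3T^3+6T)\rfloor}.$$

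Since $T=\lceil n^{1/4}\rceil$, this is $O(n^{-d})$ for every $d$. Claim 2 follows.

**Conclusion.** By Claims 1 and 2, the set $\{w:\bar w\in N\setminus\{1\}\}$ is negligible.

On the other hand, let $\mu_m$ be the distribution of the $m$-step walk on $G/N$. By symmetry and the Cauchy–Schwarz inequality,

$$\delta_{2m}\{w:\bar w\in N\}=\sum_{g\in G/N}\mu_m(g)^2\ge\frac1{[G:N]}.$$

Since $G$ is infinite, (R1) gives $\delta_{2m}\{w:\bar w=1\}\to0$. So the set is not negligible. This contradiction proves Theorem C. ∎

### Proof of Corollary D

The groups in question are infinite finitely generated torsion bounded automata groups. By Theorems A, B and C, it remains only to exclude E0L.

We use two known facts. E0L is closed under generalised sequential machine mappings [RS]. If the shuffle of a language $L$ with $\#^*$ is E0L, where $\#$ is a new letter, then $L$ is context-free [ER].

Choose distinct $a,b\in S$ and $e\ge1$ with $a^e=b^e=1$. The words $a^e$ and $b^es$ $(s\in S)$ form a prefix code. Consider the machine that accepts concatenations of these words and decodes $a^e$ as $\#$ and $b^es$ as $s$. It maps $\mathrm{coW}(G,S)$ onto the shuffle of $\mathrm{coW}(G,S)$ with $\#^*$. So if $\mathrm{coW}(G,S)$ were E0L, it would be context-free, contrary to Theorem C. ∎
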